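\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{The log Tate conjecture implies\\ the weight-monodromy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato, Nakayama and Usui deduced the weight-monodromy conjecture from their log Tate conjecture over a finite field, assuming a self-duality of the cohomology and a semisimplicity of Frobenius. We give a simpler proof, which needs neither assumption. It rests on a dimension count for the vectors fixed by Frobenius.
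\end{abstract}

\section*{Contents}

\noindent Introduction

\noindent \S\ref{s:Tate}. Log Tate conjecture

\noindent \S\ref{s:WM}. Weight-monodromy conjecture

\noindent References

\section*{Introduction}

Let $X$ be a projective vertical log smooth fs log scheme over the standard log point of a finite field, for instance a strictly semistable reduction of a projective smooth variety over a local field. Its $\ell$-adic log \'etale cohomology $H^m(X)$ carries a Frobenius $\varphi$ and a monodromy operator $N$. The weight-monodromy conjecture predicts that $N^j$ maps the part of weight $m+j$ isomorphically onto the part of weight $m-j$.

For varieties over local fields, the known cases include equal characteristic (\cite{D2}, \cite{It}), dimension at most two (\cite{RZ}), and complete intersections in toric varieties (\cite{Sc}). For normal crossing log varieties which lift to characteristic zero, see \cite{Nk} Theorem 3.3.

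K.\ Kato, C.\ Nakayama and S.\ Usui related the general case to algebraic cycles. They proposed a log Tate conjecture (Conjecture \ref{Tate} below) and proved, in \cite{KNU} Theorem 2.3, that it implies the weight-monodromy conjecture for $H^m(X)$ under two further assumptions:

\medskip

(i) $H^m(X)$ has an equivariant perfect pairing with values in $\Ql(-m)$;

(ii) $\varphi$ is semisimple on the kernel of $N$ in $H^m(X)$.

\medskip

We prove the same implication without (i) and (ii) (Theorem \ref{main}). There are two steps.

\medskip

1. On the vectors fixed by $\varphi$, the log Tate conjecture makes $N^j$ surjective. Its source and target have the same dimension by Poincar\'e duality, so it is injective (Proposition \ref{fixed}).

2. Any eigenvector of $\varphi$ becomes a fixed vector after it is tensored with a class on a suitable smooth variety $Z$. So $N^j$ kills no eigenvector of weight $m+j$, and is therefore injective on the whole part of weight $m+j$ (\ref{end}).

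\medskip

The proof in \cite{KNU}, the only earlier one known to us, chooses bases of the weight spaces of $\Ker N$, extends them to chains for $N$, and shows that the chains span $H^m(X)$ by estimating the weights of the quotient and comparing average weights. For this, $\Ker N$ has to be spanned by eigenvectors, which is (ii). That whole construction is absent here. What we carry from $X\times Z$ to $X$ is an injectivity, and for this it is enough that a non-zero kernel contains one eigenvector.

The use of $H^1$ of the log Tate curve, the reduction to the semistable case, and the auxiliary variety $Z$ are ideas of \cite{KNU} 2.4--2.6, although no result of that paper is assumed. The induction in Proposition \ref{fixed} is the usual one for Lefschetz decompositions, and the comparison of the fixed spaces of dual Frobenius modules is familiar from the classical Tate conjecture (cf.\ \cite{Ta} Section 2). The new point is that the preimage under $N^j$ supplied by a cycle is again fixed by $\varphi$, so that Step 1 can be done inside the fixed vectors, before any weights are considered.

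\section{Log Tate conjecture}\label{s:Tate}

This section only fixes the notation and recalls the conjecture.

\begin{para}\label{setting}
Let $k$ be a finite field, $\ell$ a prime invertible in $k$, and $s=(\Spec k,\N)$ the standard log point. Put $G=\pi_1^{\log}(s)$, and let $I$ be the kernel of $G\to\Gal(\bar k/k)$. Choose $\varphi\in G$ lifting the geometric Frobenius. Then $I$ and $\varphi$ generate $G$ topologically.

As in \cite{KNU}, we work in the category $\fS$ of fs log schemes which are projective, vertical and log smooth over $s$ and have charts Zariski locally. Products are taken over $s$. For $X\in\fS$, we write $H^m(X)$ for the $m$-th log \'etale cohomology of $X_{\bar s(\log)}$ with coefficients in $\Ql$. It is a finite dimensional continuous representation of $G$.

Let $a\colon I\to\Z_\ell(1)$ be the canonical character. The monodromy operator is the nilpotent map
$$N\colon H^m(X)(r)\to H^m(X)(r-1)$$
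such that every $\sigma$ in some open subgroup of $I$ acts as $\exp(a(\sigma)N)$. If $I$ acts unipotently, this formula holds on all of $I$. The map $N$ is $G$-equivariant, commutes with $G$-homomorphisms, and acts on tensor products by the Leibniz rule.

A projective smooth $k$-scheme $Z$ is viewed as an object of $\fS$ by pulling back the log structure of $s$. Then $H^i(Z)$ is the usual \'etale cohomology of $Z\otimes_k\bar k$, and $I$ acts trivially on it.
\end{para}

\begin{para}\label{PD}
We have the $G$-equivariant K\"unneth formula and Poincar\'e duality
$$H^n(X\times Y)\cong{\textstyle\bigoplus}_{m+i=n}\,H^m(X)\otimes H^i(Y),\qquad
H^m(X)^{\vee}\cong H^{2d-m}(X)(d),$$
the latter for $X$ of pure dimension $d$ (\cite{IKNU} Corollaries 2.1.6 and 2.1.4).
\end{para}

\begin{para}\label{E}
Fix a log Tate curve $E\in\fS$, that is, a polygon with at least two sides which is the log special fiber of a model of a Tate elliptic curve over $k((t))$. Its $H^1$ is that of the generic fiber. So the Tate uniformization gives an exact sequence of $G$-modules
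$$0\to\Ql\to H^1(E)\to\Ql(-1)\to0,$$
and $N\ne0$ on $H^1(E)$. Let $e\in H^1(E)$ be the image of $1$. The two eigenvalues of $\varphi$ on $H^1(E)$ are distinct, so there is $f\in H^1(E)(1)$ with
$$\varphi f=f,\qquad Nf=e,\qquad Ne=0.$$
\end{para}

\begin{para}\label{cl}
For $Y\in\fS$, let $K_{0,\lim}(Y)$ be the inductive limit of $K_0$ over the log modifications of $Y$, and let $\gr$ refer to the $\gamma$-filtration. Let $X\in\fS$ and $j=m-2r\ge0$. An element $\xi$ of $\Ql\otimes\gr^{m-r}K_{0,\lim}(X\times E^j)$ has a Chern class in $H^{m+j}(X\times E^j)(m-r)^G$. By the duality $H^1(E)(1)\cong H^1(E)^\vee$, its K\"unneth component in $(H^m(X)\otimes H^1(E)^{\otimes j})(m-r)$ is a $G$-homomorphism
$$u_\xi\colon H^1(E)^{\otimes j}\to H^m(X)(r).$$
The following is Conjecture 1.10 of \cite{KNU}, with the map described as in 1.11 there. (In \cite{KNU}, $u_\xi$ is first restricted to the symmetric tensors, which does not change its value at $e^{\otimes j}$.)
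\end{para}

\begin{conj}\label{Tate}
For every $X\in\fS$ and all $m,r$ with $j=m-2r\ge0$, the map
$$\Ql\otimes\gr^{m-r}K_{0,\lim}(X\times E^j)\to H^m(X)(r)^G\;;\;\xi\mapsto u_\xi(e^{\otimes j})$$
is surjective.
\end{conj}

\section{Weight-monodromy conjecture}\label{s:WM}

\begin{para}\label{WM}
An element of $\Qlb$ has weight $w$ if it is algebraic and all its complex conjugates have absolute value $\sharp(k)^{w/2}$. The monodromy filtration is the unique finite increasing filtration $W$ of $H^m(X)$ such that $NW_j\subset W_{j-2}(-1)$ for all $j$ and $N^j\colon\gr^W_j\to\gr^W_{-j}(-j)$ is bijective for all $j\ge0$ (\cite{D2} 1.6.1).

The weight-monodromy conjecture for $H^m(X)$ asserts that the eigenvalues of $\varphi$ on $\gr^W_j$ have weight $m+j$ for all $j$. It does not depend on the lifting $\varphi$, since $I$ acts on $\gr^W_j$ through a finite group.
\end{para}

\begin{thm}\label{main}
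If Conjecture $\ref{Tate}$ holds, then the weight-monodromy conjecture holds for $H^m(X)$ for every $X\in\fS$ and every $m$.
\end{thm}

From now on we assume Conjecture \ref{Tate}.

\begin{para}\label{red}
By \cite{IKNU} Proposition 2.1.13, for some $n\ge1$, a log blow-up of $X\times_ss_n$ is strictly semistable over $s_n=(\Spec k,\frac1n\N)$. This base change and blow-up do not change the cohomology (\cite{N1} Theorem 5.1, \cite{N2} Theorem 5.5). They replace $G$ by an open subgroup which still surjects onto $\Gal(\bar k/k)$, and $N$ by a non-zero multiple. Since $s_n\cong s$, and since connected components can be treated separately, we may and do assume that $X$ is strictly semistable of pure dimension.

Let $X^{(c)}$ be the disjoint union of the $c$-fold intersections of distinct irreducible components of $X$. It is a projective smooth $k$-scheme. We have the $G$-equivariant weight spectral sequence (\cite{RZ}; \cite{N3} Section 1, in particular Proposition 1.8.3)
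$$E_1^{-c,m+c}={\textstyle\bigoplus}_{b\ge\max(0,-c)}\,H^{m-c-2b}(X^{(c+2b+1)})(-c-b)\Rightarrow H^m(X).$$
We use only two consequences of the shape of its $E_1$-term.

\medskip

(1) $I$ acts unipotently on $H^m(X)$. So a vector of $H^m(X)(r)$ which is fixed by $\varphi$ and killed by $N$ is fixed by $G$.

(2) If $\alpha$ is an eigenvalue of $\varphi$ on $H^m(X)$, then $\alpha^{-1}$ is an eigenvalue of $\varphi$ on $H^i(Z)(t)$ for some connected projective smooth $k$-scheme $Z$ and some $i,t\in\Z$. In particular, $\alpha$ has weight $2t-i$ by \cite{D1}.

\medskip

\noindent
For (2), note that $\alpha$ occurs in a twist of the cohomology of a connected component $Z$ of some $X^{(c)}$, and apply Poincar\'e duality on $Z$.
\end{para}

\begin{para}\label{T}
For $j\in\Z$, put
$$V^j(X)={\textstyle\bigoplus}_{m-2r=j}\,H^m(X)(r),\qquad T^j=T^j(X)=\{v\in V^j(X)\mid\varphi v=v\}.$$
These spaces are finite dimensional, and $NT^j\subset T^{j+2}$. We have $T^j=0$ for $|j|$ large, because $\varphi$ has only finitely many eigenvalues on $\bigoplus_mH^m(X)$.
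\end{para}

\begin{lem}\label{lift}
If $j\ge0$, $v\in T^j$ and $Nv=0$, then $v\in N^jT^{-j}$.
\end{lem}

\begin{proof}
We may suppose that $v$ lies in one summand $H^m(X)(r)$. By \ref{red} (1) and Conjecture \ref{Tate}, $v=u(e^{\otimes j})$ for a $G$-homomorphism $u\colon H^1(E)^{\otimes j}\to H^m(X)(r)$. The vector $u(f^{\otimes j})\in H^m(X)(r+j)$ lies in $T^{-j}$, and $N^ju(f^{\otimes j})=j!\,v$ by the Leibniz rule.
\end{proof}

\begin{prop}\label{fixed}
Let $X\in\fS$ be strictly semistable of pure dimension. Then $N^j\colon T^{-j}(X)\to T^j(X)$ is bijective for all $j\ge0$.
\end{prop}

\begin{proof}
We prove the surjectivity by descending induction on $j$. Let $v\in T^j$. By induction, $Nv=N^{j+2}y$ with $y\in T^{-j-2}$. Then $v-N^{j+1}y$ is killed by $N$, so it lies in $N^jT^{-j}$ by Lemma \ref{lift}. Hence $v\in N^jT^{-j}$.

By \ref{PD}, $V^{-j}(X)$ is the dual of $V^j(X)$. The fixed spaces of a matrix and of its inverse transpose have the same dimension, so $\dim T^{-j}=\dim T^j$.
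\end{proof}

\begin{para}\label{end}
Theorem \ref{main} now follows. Extend the scalars to $\Qlb$. By \ref{red} (2), $H^m(X)=\bigoplus_{w\in\Z}H^m_w$, where $H^m_w$ is the sum of the generalized eigenspaces of $\varphi$ for the eigenvalues of weight $w$. We have $NH^m_w\subset H^m_{w-2}(-1)$. It suffices to show that
\begin{equation}\tag{$*$}
N^j\colon{\textstyle\bigoplus}_m\,H^m_{m+j}\to{\textstyle\bigoplus}_m\,H^m_{m-j}(-j)
\end{equation}
is bijective for all $j\ge0$, for then $W_j=\bigoplus_{w\le m+j}H^m_w$ by the uniqueness in \ref{WM}. The two sides of $(*)$ have the same dimension by Poincar\'e duality. The kernel in each $H^m_{m+j}$ is stable under $\varphi$. So we need only show that $N^jx\ne0$ for every eigenvector $x\in H^m_{m+j}$.

Let $\alpha$ be the eigenvalue of $x$. By \ref{red} (2), there is an eigenvector $z\in H^i(Z)(t)$ with eigenvalue $\alpha^{-1}$, where $2t-i=m+j$. Then $x\otimes z\in H^{m+i}(X\times Z)(t)$ is a non-zero element of $T^{-j}(X\times Z)\otimes\Qlb$. Since $X\times Z$ is strictly semistable of pure dimension and $Nz=0$, Proposition \ref{fixed} gives
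$$(N^jx)\otimes z=N^j(x\otimes z)\ne0.$$
Hence $N^jx\neq0$. \qed
\end{para}

\begin{rem}
(1) If the pairing (i) of the Introduction is given, it can replace Poincar\'e duality for $X$. In the proof of Proposition \ref{fixed}, use the K\"unneth summands $H^m(X)\otimes V^{j-m}(Z)$ of $V^j(X\times Z)$. The summands for $j$ and $-j$ are dual by (i) and the classical duality for $Z$. In \ref{end}, (i) gives $\dim H^m_{m+j}=\dim H^m_{m-j}$. So for the theorem as stated in \cite{KNU}, the proof needs no geometric input beyond what is used there.

(2) For a strictly semistable $X$, Conjecture \ref{Tate} has been applied only to the finitely many products $X\times Z$, where $Z$ is a connected component of some $X^{(c)}$.

(3) Conjecture 1.4 of \cite{KNU}, the vanishing of $H^m(X)(r)^G$ for $m<2r$, also follows from Conjecture \ref{Tate}. After the reduction in \ref{red}, this space lies in $T^{-j}$ with $j=2r-m>0$ and is killed by $N$, so it is zero by Proposition \ref{fixed}.
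\end{rem}

\end{document}
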